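# Growth of the algebras defined by lattice quotients of the weak order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interval formula of Loday and Ronco defines a graded algebra on every translation invariant family of lattice quotients $Z_n$ of the weak order on $S_n$. We show that, if the family has finitely many defining relations, then $|Z_n|=(n!)^{\alpha+o(1)}$ for an explicit rational number $\alpha$, and that the growth is at most exponential when $\alpha=0$. The growth is also at most exponential for each of Reading's Hopf algebras other than the algebra of all permutations. This follows from a bound valid for any lattice quotient of $S_n$. The same bound shows that a quotient satisfying a lattice identity which fails in $S_k$ has at most $(Ck)^n$ elements.

**Introduction.** Let $K$ be a field and let $K[S_\infty]=\bigoplus_{n\ge0}K[S_n]$ be the Malvenuto–Reutenauer algebra [11]. In [10] Loday and Ronco found that the product of two permutations is the sum of an interval of the weak order, and that the same rule holds for planar binary trees and for the vertices of the cubes. Reading [15] extended the rule to all translation invariant families of lattice quotients $Z_n$ of $S_n$.

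Such a family is given by a set $L$ of words in the letters $0,1$ which is closed under taking factors, and it defines a subalgebra $K[Z_\infty]$ of $K[S_\infty]$. If $L$ is closed under deleting arbitrary letters, one gets a Hopf subalgebra. The trees correspond to the words $1^m$, and the cubes to the empty word alone. The dimensions $|Z_n|$ have been studied one family at a time (cf. [9], [13], [14], [16]). Our aim is to find their order of magnitude in general.

Let $\Theta$ be any lattice congruence of $S_n$. By [16] it is described by a set of arcs. Let $d$ be the Vapnik–Chervonenkis dimension of this set (Definition 2.1). We prove that
$$|S_n/\Theta|\le\big(8000\,(2d+1)\big)^{n-1}.\tag{1}$$
This bound is of the same kind as the theorem of Marcus and Tardos [12]. Their theorem does not apply here, because the relevant patterns carry an adjacency condition, and such patterns may give superexponential growth (cf. [4]). The closest earlier results are the exponential bounds for plane graphs with straight or polygonal edges [1], [5].

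Consider now a lattice identity which fails for the first time in $S_k$, and let $N_n$ be the size of the largest quotient of $S_n$ which satisfies it. We deduce from (1) that, for $n\ge k$,
$$\big((k-1)/e\big)^n\le N_n\le(16000\,k)^{n-1}.\tag{2}$$
This is a counterpart, for the weak order, of Regev's theorem on algebras with a polynomial identity [17]. We prove that (2) also holds for $N_n=|Z_n|$, when $K[Z_\infty]$ is one of Reading's Hopf algebras and $k$ is the first degree in which it differs from $K[S_\infty]$. So a single relation brings the growth down from factorial to exponential, and its degree gives the base of the exponential up to an absolute constant.

Let finally $L$ be defined by finitely many excluded factors. Order the words of a given length letter by letter. Let $\kappa_m$ be the largest size of a chain of words of length $m$ all of whose powers are in $L$. We prove that $\alpha=\limsup\kappa_m/m$ is a computable rational number, and that
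$$\alpha\,n\log n-O(n\log\log n)\le\log|Z_n|\le\alpha\,n\log n+O(n).\tag{3}$$
Thus no such algebra has a growth strictly between the exponentials and the positive powers of $n!$. Every rational number of $[0,1]$ occurs as $\alpha$, and the term $n\log\log n$ cannot be improved. One may compare with the integrality of the exponent of an algebra with a polynomial identity [7]. In the exponential case we do not determine the exact base.

The paper has two parts. Sections 1, 2 and 3 concern a single lattice quotient: we recall the arc model, and prove (1) and the case of identities in (2). Sections 4 to 7 concern the algebras: we treat the Hopf algebras, study the number $\alpha$, prove (3) and give examples. Sections 5 to 7 do not use sections 2 and 3. In the appendix the upper bound in (2) is extended to all Weyl groups.

## 1. Lattice quotients of the weak order on $S_n$.

As in [10], the edges of the weak order are the pairs $s_i\cdot\sigma<\sigma$, where $\sigma(a)=i+1$ and $\sigma(b)=i$ with $a<b$. The papers [15] and [16] use the inverse permutations. For $B\subset[n]=\{1,\dots,n\}$, we denote by $\sigma|_B$ the element of $S_{|B|}$ whose values are ordered like those of $\sigma$ on $B$.

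**Definition 1.1** Let $F$ be a finite set of integers, and let $a<b$ in $F$. An *arc* on $F$ with *ends* $a,b$ is a function $\gamma$ on $F\cap[a,b]$ which takes the value $1/2$ at $a$ and $b$, and the value $0$ or $1$ at the other points. These other points are the *interior* points, and the sequence of values at them is the *word* of $\gamma$.

A *subarc* of $\gamma$ is an arc with ends in $[a,b]$ which agrees with $\gamma$ at its own interior points.

A *diagram* is a set of arcs with distinct left ends and distinct right ends, such that any two of them satisfy $\gamma\le\gamma'$ or $\gamma\ge\gamma'$ on their common domain. In the first case we say that $\gamma$ is *below* $\gamma'$.

One draws $\gamma$ as a curve from $a$ to $b$ passing over the points of value $1$ and under the points of value $0$. The arc of the edge $s_i\cdot\sigma<\sigma$ above has ends $a,b$, and takes the value $1$ at the interior points $c$ such that $\sigma(c)<i$. Let $\delta(\sigma)$ be the set of arcs of the edges going down from $\sigma$. The following result is due to Reading.

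**Theorem 1.2** ([16], sections 3 and 4) *(a) The map $\delta$ is a bijection from $S_n$ to the set of diagrams on $[n]$.*

*(b) The lattice congruences $\Theta$ of $S_n$ correspond bijectively to the sets $U$ of arcs on $[n]$ closed under taking subarcs. An edge is contracted by $\Theta$ if and only if its arc is not in $U$. A permutation $\sigma$ is the minimal element of its class if and only if $\delta(\sigma)\subset U$.*

Hence $|S_n/\Theta|$ is the number of diagrams contained in $U$.

**Lemma 1.3** *Let $c$ be a point, and let $\Gamma$ be a set of arcs of a diagram whose ends satisfy $a<c\le b$.*

*(a) Of two arcs of $\Gamma$, exactly one is below the other. Their values at the larger of their left ends tell which one.*

*(b) A subset of $\Gamma$ which contains, with each arc, all the arcs of $\Gamma$ below it, is determined by its cardinality.*

*Proof.* The larger left end is interior to the other arc, so the two values at this point are different. This gives (a). If two subsets as in (b) were not nested, each would contain an arc missing from the other. One of these two arcs is below the other, a contradiction. $\square$

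For a diagram and a point $c$, let $h(c)$ be the number of arcs such that $\gamma(c)=0$. The next lemma is a form of the coding of Françon and Viennot [6].

**Lemma 1.4** *A diagram is determined by its set of left ends, its set of right ends and the function $h$.*

*Proof.* Suppose that the arcs are known to the left of $c$. Then we know the set $\Gamma$ of all arcs with $a<c\le b$, and the relation "below" on it. Lemma 1.3 (b) applies to the subsets of $\Gamma$ given by $\gamma(c)=0$ and by $\gamma(c)\le1/2$. The first has $h(c)$ elements. The second has $h(c)+1$ elements if $c$ is a right end, and $h(c)$ otherwise. So all the values at $c$ are known. $\square$

## 2. The number of elements of a lattice quotient.

**Definition 2.1** A set $X\subset\{0,1\}^I$ has (Vapnik–Chervonenkis) *dimension at most $d$* if there is no set of $d+1$ coordinates on which the elements of $X$ take all the $2^{d+1}$ possible values. A set $U$ of arcs has *dimension at most $d$* if, for all $a<b$, the set of words of the arcs of $U$ with ends $a,b$ has dimension at most $d$. Here $d\ge0$.

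We need the prediction rule of Haussler, Littlestone and Warmuth [8], and we recall its proof.

**Lemma 2.2** *Let $I$ be finite and let $X\subset\{0,1\}^I$ have dimension at most $d$. There is a rule which guesses $x(v)$ from $v$ and the other coordinates of $x$, and which, for each $x\in X$, is wrong for at most $d$ elements $v$ of $I$.*

*Proof.* Join two elements of $X$ when they differ in one coordinate. We show by induction on $|I|$ that there are at most $d|X|$ edges.

Forget one coordinate. Let $X'$ be the image of $X$, and let $X''\subset X'$ be the set of elements with two preimages. The set $X''$ has dimension at most $d-1$, and is empty if $d=0$. An edge of $X'$ has two preimages only if it is an edge of $X''$. So the number of edges is at most
$$|X''|+d|X'|+(d-1)|X''|=d|X|.$$

The same bound holds for every subset of $X$. By Hall's theorem, one can assign each edge to one of its ends so that no element receives more than $d$ edges.

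If the known coordinates have a single completion in $X$, the rule chooses it. If they have two, these form an edge, and the rule chooses the end to which this edge is not assigned. $\square$

**Theorem 2.3** *Let $n\ge1$, and let $U$ be a set of arcs on $[n]$ of dimension at most $d$. The number of diagrams contained in $U$ is at most $(8000(2d+1))^{n-1}$.*

*Proof.* As is usual for plane graphs (cf. [19]), we delete a point and average over the choice of this point.

For $F\subset[n]$, let $U_F$ be the set of restrictions to $F$ of the arcs of $U$ whose ends are in $F$. It has dimension at most $d$. Let $D(F)$ be the set of diagrams contained in $U_F$. For $\Delta\in D(F)$ and $v\in F$, let $\Delta-v\in D(F-v)$ be obtained by removing the arcs which have an end at $v$ and restricting the others to $F-v$.

Fix $F$ with $m\ge2$ elements. For each pair of ends, fix a rule as in Lemma 2.2 for the arcs of $U_F$ with these ends.

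Step 1. Consider the arcs of $\Delta$ to which $v$ is interior. Let $\hat h(v)$ be the number of them for which the rule guesses the value $0$ at $v$. It depends only on $v$ and $\Delta-v$. Put $j(v)=h(v)-\hat h(v)$.

The integer $|j(v)|$ is at most the number of wrong guesses at $v$. Since $\Delta$ has fewer than $m$ arcs, one has
$$\sum_{v\in F}|j(v)|\le dm.\tag{2.3.1}$$
By Lemma 1.3 (a), the relation "below" between these arcs can be read on $\Delta-v$. By Lemma 1.3 (b), their values at $v$ are therefore determined by $\Delta-v$ and $j(v)$.

Step 2. Let $c$ be a point of the domain of an arc $\gamma\in\Delta$. We say that $c$ is *hidden* from $\gamma$ if there is another arc $\gamma'\in\Delta$ which is either below $\gamma$ with $\gamma'(c)=1$, or above $\gamma$ with $\gamma'(c)=0$. In this case $\gamma(c)=\gamma'(c)$. In particular the ends of $\gamma$ are not hidden from it.

The *code* of $\gamma$ is the sequence of its values at the interior points which are not hidden from it. Let $\lambda(\gamma)$ be the length of this code.

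If two arcs take the value $1$ at $c$, then $c$ is hidden from the upper one. If two arcs take the value $0$ at $c$, then $c$ is hidden from the lower one. So each point contributes to at most two codes, and
$$\sum_{\gamma\in\Delta}(\lambda(\gamma)+1)\le3m.\tag{2.3.2}$$

The arc $\gamma$ with left end $v$, if there is one, is determined by its code and by the arcs which have no end at $v$. Indeed, suppose that $\gamma$ is known to the left of a point $c>v$ and has not ended there. By Lemma 1.3 (a) we know whether $c$ is hidden from $\gamma$, and if it is, we know $\gamma(c)$. If it is not, then $\gamma(c)$ is the next letter of the code, unless the code is exhausted, in which case $c$ is the right end.

The same holds, from right to left, for the arc with right end $v$.

Step 3. Define, with the convention $0^0=1$,
$$p(\Delta,v)=\frac1{4(2d+1)}\Big(\frac d{d+1}\Big)^{|j(v)|}\prod_{\gamma}3^{-\lambda(\gamma)-1},$$
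where $\gamma$ runs over the arcs of $\Delta$ with an end at $v$.

By Steps 1 and 2, the diagram $\Delta$ is determined by $\Delta-v$, the integer $j(v)$ and, on each side of $v$, either a code or the absence of an arc. One has
$$\sum_{j\in\mathbf Z}\Big(\frac d{d+1}\Big)^{|j|}=2d+1\qquad\text{and}\qquad1+\sum_{\lambda\ge0}2^\lambda3^{-\lambda-1}=2.$$
So the sum of the $p(\Delta,v)$, for $v$ and $\Delta-v$ fixed, is at most $1$. Hence
$$\sum_{\Delta\in D(F)}\ \sum_{v\in F}p(\Delta,v)\le\sum_{v\in F}|D(F-v)|.$$

On the other hand, each arc has two ends, so (2.3.1) and (2.3.2) give
$$\prod_{v\in F}p(\Delta,v)\ge\big(4(2d+1)\cdot e\cdot3^6\big)^{-m}\ge\big(8000(2d+1)\big)^{-m}.$$
By the inequality of arithmetic and geometric means, $\sum_vp(\Delta,v)\ge m/(8000(2d+1))$ for every $\Delta$. Therefore
$$|D(F)|\le8000(2d+1)\,\max_{v\in F}|D(F-v)|.$$
Since $|D(F)|=1$ when $|F|=1$, the theorem follows by induction. $\square$

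Together with Theorem 1.2, this proves formula (1).

## 3. Lattice quotients which satisfy an identity.

A *lattice identity* is an equality between two expressions formed with variables, meets and joins. The next argument rests on the fact that $S_k$ is a subdirect product of Cambrian lattices (cf. [18]), which we use in terms of arcs.

**Proposition 3.1** *Let $k\ge3$, and let $\Theta$ be a congruence of $S_n$ with set of arcs $U$. If $S_n/\Theta$ satisfies an identity which fails in $S_k$, then $U$ has dimension at most $k-3$.*

*Proof.* Suppose not. Then there is a set $F=\{a<c_1<\dots<c_{k-2}<b\}$ such that every $u\in\{0,1\}^{k-2}$ is the sequence of values at the $c_i$ of an arc $\gamma_u\in U$ with ends $a,b$.

Fix $u$, and let $G$ be the set of points outside $F$ where $\gamma_u$ takes the value $1$. Consider the permutations which take their $|G|$ smallest values on $G$ in a fixed order, the next $k$ values on $F$ in any order, and the remaining values in a fixed order. They form a coset of a parabolic subgroup. This coset is an interval of $S_n$, isomorphic to $S_k$ by $\sigma\mapsto\sigma|_F$. So $\Theta$ induces a congruence $\Theta_u$ of $S_k$, and $S_k/\Theta_u$ is a sublattice of $S_n/\Theta$.

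An edge of $S_k$ whose arc has ends $1,k$ and word $u$ corresponds to an edge of $S_n$ with arc $\gamma_u$. Thus $\Theta_u$ does not contract this arc, nor any of its subarcs.

Every arc on $[k]$ is such a subarc for some $u$. So the intersection of the $\Theta_u$ contracts no edge, and $S_k$ embeds in $\prod_uS_k/\Theta_u$. Hence $S_k$ satisfies every identity of $S_n/\Theta$, a contradiction. $\square$

The quotients in the next lemma are those of [13].

**Lemma 3.2** *Let $2\le k\le n$, and let $U$ be the set of arcs on $[n]$ whose word has length at most $k-3$. The corresponding quotient of $S_n$ is a sublattice of a product of copies of $S_{k-1}$. Its cardinality is*
$$(k-1)!\,(k-1)^{n-k+1}\ge\big((k-1)/e\big)^n.$$

*Proof.* For an interval $B$ of $[n]$, the map $\sigma\mapsto\sigma|_B$ is the projection onto a parabolic subgroup, and so it is a lattice homomorphism. Take the product of these maps over the intervals with $k-1$ elements. It contracts an edge exactly when no such interval contains both ends of its arc, that is, when this arc is not in $U$.

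To count the image, go from left to right. There are $(k-1)!$ choices for the first interval. Each new value can then be placed in $k-1$ ways with respect to the preceding $k-2$ values. $\square$

**Theorem 3.3** *(a) If a lattice quotient of $S_n$ satisfies an identity which fails in $S_k$, then it has at most $(16000k)^{n-1}$ elements.*

*(b) If an identity holds in $S_{k-1}$ and if $n\ge k$, then it holds in a quotient of $S_n$ with at least $((k-1)/e)^n$ elements.*

*Proof.* For $k=2$ the quotient in (a) has a single element. For $k\ge3$, assertion (a) follows from Proposition 3.1 and Theorem 2.3. Assertion (b) follows from Lemma 3.2. $\square$

## 4. The graded algebras $K[Z_\infty]$ and the case of Hopf algebras.

By a *language* we mean a set $L$ of finite words in $0,1$ which contains every factor of each of its words. The arcs on $[n]$ whose word is in $L$ form a set closed under taking subarcs. Let $Z_n$ be the corresponding quotient of $S_n$. We call a permutation *minimal* if the words of all its arcs are in $L$, so that $|Z_n|$ is the number of minimal permutations in $S_n$.

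These families $(Z_n)$ are the *translational families* of [15], section 7. By Theorem 1.2 of [15], the sums of the classes span a subalgebra $K[Z_\infty]=\bigoplus_{n\ge0}K[Z_n]$ of $K[S_\infty]$, with product
$$x*y=\sum_{x/y\,\le\,z\,\le\,x\backslash y}z.$$
Here $/$ and $\backslash$ are induced by the operations "over" and "under" of [10].

The languages closed under deleting an arbitrary letter give the *$\mathcal H$-families* of [15], sections 8 and 9. For these, $K[Z_\infty]$ is a Hopf subalgebra.

**Theorem 4.1** *Let $L$ be closed under deleting an arbitrary letter, and suppose that $K[Z_\infty]\ne K[S_\infty]$. Let $k$ be the smallest integer such that $Z_k\ne S_k$. For all $n\ge k$ one has*
$$\big((k-1)/e\big)^n\le\dim K[Z_n]\le(16000k)^{n-1}.$$

*Proof.* If $k=2$, then $L$ is empty and $|Z_n|=1$. Let $k\ge3$. The language $L$ contains all the words of length at most $k-3$, so Lemma 3.2 gives the lower bound.

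Some word $u$ of length $k-2$ is not in $L$, and hence is not a subsequence of any word of $L$. So the set of arcs of $Z_n$ has dimension at most $k-3$, and Theorem 2.3 applies. $\square$

The following property holds for every language. It will be used in section 6.

**Lemma 4.2** *If $\sigma\in S_n$ is minimal and $B$ is an interval of $[n]$, then $\sigma|_B$ is minimal.*

*Proof.* Let $a<b$ in $B$ be the ends of an arc of $\sigma|_B$. List the positions of the values $\sigma(b),\sigma(b)+1,\dots,\sigma(a)$. This list starts with $b$, finishes with $a$, and has no other term in $B$. So it has two successive terms $b',a'$ with $a'\le a<b\le b'$. They are the ends of an arc of $\sigma$ which has the given arc as a subarc. $\square$

## 5. The exponent of a language of finite type.

**Definition 5.1** A language $L$ is of *finite type* if it is defined by excluding finitely many factors. Equivalently, there is an integer $r\ge2$ such that a word of length at least $r$ is in $L$ as soon as its factors of length $r$ are in $L$.

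Let $P_m$ be the set of words of length $m$ all of whose powers are in $L$, ordered letter by letter. Let $\kappa_m$ be the largest number of elements of a chain of $P_m$. The *exponent* of $L$ is
$$\alpha=\limsup_{m\to\infty}\kappa_m/m\in[0,1].$$

In sections 5 and 6 we fix a language $L$ of finite type and such an integer $r$.

For $X\subset\{0,1\}^I$, we say that a subset $S$ of $I$ is *separated* by $X$ if the coordinate functions $x\mapsto x(i)$, for $i\in S$, are nonconstant and pairwise distinct on $X$.

**Lemma 5.2** *Let $I$ be finite, and let $X\subset\{0,1\}^I$ be nonempty and closed under minimum and maximum. The largest number of elements of a chain of $X$ is $1+\max|S|$, where $S$ runs over the separated sets.*

*Proof.* Given a chain, choose at each step a coordinate which changes. These coordinates form a separated set.

Conversely, take a maximal chain. It goes from the least element of $X$ to the greatest, so every nonconstant coordinate changes at some step. Suppose that $i$ and $j$ change at the same step $x<y$. For every $z\in X$, the element $\min(\max(z,x),y)$ is equal to $x$ or to $y$, whence $z(i)=z(j)$. So the elements of a separated set change at distinct steps. $\square$

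**Proposition 5.3** *The exponent $\alpha$ is rational, and it can be computed from the words of length $r$ of $L$. One has $\kappa_m\le\alpha m+O(1)$ for all $m$, and $\kappa_m\ge\alpha m-O(1)$ for $m$ in an infinite arithmetic progression.*

*Proof.* If all the $P_m$ are empty, then $\alpha=0$ and the estimates are trivial. This case is detected by the automaton below.

Let $m\ge r$, and let $T=(T_1,\dots,T_m)$ be a sequence of chains of words of length $r$ of $L$. Define
$$X(T)=\{u\in\{0,1\}^m\mid u(i)\,u(i+1)\cdots u(i+r-1)\in T_i\ \text{ for all }i\},$$
with indices taken modulo $m$. This set is contained in $P_m$. It is closed under minimum and maximum, because each $T_i$ is a chain. Moreover every chain of $P_m$ is contained in some $X(T)$.

By Lemma 5.2, if $P_m$ is not empty, then $\kappa_m-1$ is the maximum of $|S|$ over the pairs $(T,S)$ such that $X(T)$ is nonempty and separates $S$.

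View $(T,S)$ as a word of length $m$ over a finite alphabet, in which the positions of $S$ are marked. The condition on $(T,S)$ is expressed with the order of the positions and with quantifiers over positions and over sets of positions. By Büchi's theorem [2], the words satisfying such a monadic second order condition are those accepted by a finite automaton, which can be constructed effectively. Remove the states which lie on no accepting path.

If some $P_m$ is nonempty, then there are arbitrarily long accepted words, so the automaton has cycles. Let $\beta$ be the largest proportion of marked letters on a simple cycle. An accepting path splits into simple cycles and a path of bounded length, so $\kappa_m\le\beta m+O(1)$. By repeating an optimal cycle inside an accepting path, one gets $\kappa_m\ge\beta m-O(1)$ along an arithmetic progression. Hence $\alpha=\beta$. $\square$

## 6. The growth of the graded algebras of finite type.

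**Theorem 6.1** *Let $L$ be a language of finite type with exponent $\alpha$. Then*
$$\alpha\,n\log n-O(n\log\log n)\le\log\dim K[Z_n]\le\alpha\,n\log n+O(n).$$

*Proof of the lower bound.* We may suppose that $\alpha>0$ and that $n$ is large. By Proposition 5.3, there are an integer $m=\log n+O(1)$, with $m\ge r$, and a chain of $P_m$ with $\kappa\ge\alpha m-O(1)$ elements.

Group the words of this chain according to their first $r$ letters. There are at most $r+1$ groups, each made of consecutive elements. Let $G_1<\dots<G_g$ be the groups with at least two elements, so that
$$\sum_s(|G_s|-1)\ge\kappa-r-1.$$
Any concatenation of words of the same group is in $L$. Indeed, if $u$ and $u'$ are in the same group, a factor of length $r$ of $uu'$ which meets both words is also a factor of $uu$.

Let $u_s$ be the greatest word of $G_s$, and let $i_s$ be a place where it differs from the least one. At the place $i_s$, the word $u_s$ and the words of the later groups have the letter $1$, while the words of the earlier groups have the letter $0$. In particular the $i_s$ are distinct.

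Put $D=\lfloor n/m^2\rfloor$ and $N=\lfloor n/m\rfloor-2D$. Cut the first $(N+2D)m$ points into blocks of length $m$: first $D$ initial blocks, then $N$ middle blocks, then $D$ final blocks. For $1\le s\le g$ and $1\le j\le D$, define an arc $\gamma_{s,j}$ as follows:

– its left end is at the place $i_s$ of the $j$th block from the left, and its right end is at the place $i_s$ of the $j$th block from the right,

– on the initial and final blocks, its interior values are given by $u_s$,

– on each middle block, its values form a word $z_{s,j}\in G_s$. These words are chosen independently for each block, subject to $z_{s,1}\ge\dots\ge z_{s,D}$.

The words of these arcs are in $L$. By the choice of the places $i_s$, the arc $\gamma_{s,j'}$ is below $\gamma_{s,j}$ for $j<j'$, and $\gamma_{s,j}$ is below $\gamma_{s',j'}$ for $s<s'$ and all $j,j'$. So they form a diagram, and distinct choices give distinct diagrams. Since $|G_s|-1\le m$, we get
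$$|Z_n|\ge\prod_s\binom{D+|G_s|-1}{|G_s|-1}^N\ge(D/m)^{N(\kappa-r-1)}.$$
Now $N(\kappa-r-1)\ge\alpha n-O(n/\log n)$ and $\log(D/m)=\log n-O(\log\log n)$. This gives the lower bound. $\square$

The upper bound requires some notation. Let $\sigma\in S_n$ with $n=m+r-1$ and $m\ge1$. The *pattern* of $\sigma$ is the word $\pi=\pi_1\cdots\pi_m$, over the alphabet $S_r$, given by $\pi_i=\sigma|_{[i,i+r-1]}$. For any nonempty word $\pi$ over $S_r$, let $f(\pi)$ be the number of minimal permutations with pattern $\pi$.

The *level words* of a permutation $\omega\in S_l$ are the indicator functions of the sets $\{c\mid\omega(c)\le j\}$, for $0\le j\le l$. They form a chain with $l+1$ elements.

**Definition 6.2** A *track* of $\pi=\pi_1\cdots\pi_m$ is a binary word of length $m+r-1$ whose $i$th factor of length $r$ is in $L$ and is a level word of $\pi_i$, for all $i$. Its *source* consists of its first $r-1$ letters and its *target* of its last $r-1$ letters. Let $\mu(\pi)$ be the set of pairs (source, target) of the tracks of $\pi$. A track with source $a$ and target $b$ is *recurrent* if $(b,a)\in\mu(\pi)$.

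The set of tracks of $\pi$ is closed under minimum and maximum. A track of $\pi\pi'$ is obtained by gluing a track of $\pi$ and a track of $\pi'$ along $r-1$ letters. So $\mu$ is a homomorphism into the finite semigroup of binary relations on $\{0,1\}^{r-1}$.

**Lemma 6.3** *Let $\pi$ be a word of length $m$ such that $\mu(\pi)$ is idempotent, and let $Y$ be a chain of recurrent tracks of $\pi$. Let $\nu$ be the number of elements of $Y$ minus the number of their distinct sources. Then $\nu\le\alpha m$.*

*Proof.* Suppose that $\nu>0$. There are $\nu$ pairs $z<z'$ of consecutive elements of $Y$ with the same source. For such a pair, let $i\in[r,m+r-1]$ be the first place where $z$ and $z'$ differ. Since $Y$ is a chain, distinct pairs give distinct places.

Let $N\ge r$, and let $X$ be the set of tracks of $\pi^{N+1}$ whose source and target are equal. It is closed under minimum and maximum. Erasing the last $r-1$ letters embeds it, as a poset, in $P_{(N+1)m}$.

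Take a pair $z<z'$ as above, with source $a$, and let $0\le t<N$. Since $z$ is recurrent and $\mu(\pi)$ is transitive, there is a track $y$ of $\pi$ from $a$ to $a$. Glue $t$ copies of $y$, then $z$, then a track from the target of $z$ to $a$, then $N-t-1$ copies of $y$. Do the same with $z'$. One gets two elements of $X$ whose first difference is at the place $tm+i$.

So the coordinate $tm+i$ is nonconstant on $X$, and is distinct from all the earlier coordinates. The $N\nu$ places $tm+i$ are distinct, and therefore form a separated set. Lemma 5.2 gives $N\nu\le\kappa_{(N+1)m}$, and we let $N$ tend to infinity. $\square$

In the rest of this section, $C$ denotes constants which depend only on $r$.

**Proposition 6.4** *Let $\pi=\pi^{(1)}\cdots\pi^{(M)}$, where $\pi^{(t)}$ has length $m_t\ge1$ and $\pi$ has length $m$. Suppose that $M=2$, or that all the $\mu(\pi^{(t)})$ are equal to the same idempotent $E$. Then*
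$$f(\pi)\le C^m\prod_{t=1}^Mf(\pi^{(t)})\,(m/m_t)^{\alpha m_t}.$$

*Proof.* Put $n=m+r-1$. The factor $\pi^{(t)}$ corresponds to an interval $B_t$ of $[n]$ with $m_t+r-1$ elements. Two consecutive intervals have $r-1$ common points, and $n\le\sum_t|B_t|\le rm$.

Let $\sigma$ be minimal with pattern $\pi$. By Lemma 4.2, there are at most $\prod_tf(\pi^{(t)})$ choices for the permutations $\sigma_t=\sigma|_{B_t}$. We fix them.

If $M=2$, then $\sigma$ is now determined by the set $\sigma(B_1)$, for which there are at most $2^n$ choices. So we consider the idempotent case. We use repeatedly that there are $\binom{p+q}p\le2^{p+q}$ sequences of $p$ nonnegative integers with sum at most $q$.

An arc of $\sigma$ *spans* $B_t$ if all the points of $B_t$ are interior to it. Its restriction to $B_t$ is then a level word of $\sigma_t$ and a track of $\pi^{(t)}$. For each such word $z$, let $x_t(z)$ be the number of arcs which span $B_t$ with restriction $z$. There are at most $(r+1)m$ pairs $(t,z)$.

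Step 1. *At most $C^m$ permutations $\sigma$ give the same numbers $x_t(z)$.*

An arc which is defined at a point of $B_t$, and does not span $B_t$, has an end in $B_t$. For each $t$ and each $c\in B_t$, record whether $c$ is a left end and, if so, whether the other end is in $B_t$. Do the same for the right ends. There are at most $9^{rm}$ records.

The record and $\sigma_t$ determine the restriction to $B_t$ of every arc with an end $c\in B_t$. Indeed, if both ends are in $B_t$, they carry consecutive values of $\sigma_t$. Moreover the value at an interior point $c'$ is $1$ exactly when $\sigma(c')<\sigma(c)$.

Together with the $x_t(z)$, this gives the function $h$ and the sets of ends. So it gives $\sigma$, by Lemma 1.4.

Step 2. *There are at most $C^m$ choices for the $x_t(z)$ with $z$ not recurrent.*

The indices $t$ for which a given arc spans $B_t$ are consecutive. Suppose that its tracks on $B_t$ and $B_{t'}$, with $t<t'$, have the same source $a$, and let $b$ be the target of the first one. If $t'=t+1$, then $b=a$. Otherwise the intermediate tracks lead from $b$ to $a$, and $E$ is transitive. In both cases $(b,a)\in E$, so the track on $B_t$ is recurrent.

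Hence the nonrecurrent tracks of an arc have distinct sources. The sum of the numbers in question is thus at most $2^{r-1}n$, which proves the claim.

Step 3. For $t\ge2$ and $a\in\{0,1\}^{r-1}$, put
$$y_t(a)=\sum_{z\text{ with source }a}x_t(z)\ -\sum_{z\text{ with target }a}x_{t-1}(z).$$
*There are at most $C^m$ choices for these integers.*

Indeed, an arc which spans both $B_{t-1}$ and $B_t$ contributes nothing. An arc which spans only one of them has an end in the other. So
$$\sum_{t,a}|y_t(a)|\le\sum_{t\ge2}\big(2|B_{t-1}|+2|B_t|\big)\le4rm,$$
and there are at most $2^{r-1}m$ pairs $(t,a)$.

Step 4. Let $Y_t$ be the chain of level words of $\sigma_t$ which are recurrent tracks of $\pi^{(t)}$. For each source occurring in $Y_t$, set aside the least element with this source. By Lemma 6.3 there remain $\nu_t\le\alpha m_t$ elements.

The values of $x_t$ on them have sum at most $n$. So the number of choices for these values is at most
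$$\binom{n+\nu_t}{\nu_t}\le\Big(\frac{2n}{m_t}\Big)^{\nu_t}\frac{m_t^{\nu_t}}{\nu_t!}\le(2re)^{m_t}\,(m/m_t)^{\alpha m_t}.$$

The data of Steps 2, 3 and 4 determine all the $x_t$, by induction on $t$. No arc spans $B_1$, so $x_1=0$. If $x_{t-1}$ is known, then $y_t(a)$ gives the sum of the $x_t(z)$ with source $a$, and at most one term of this sum is still unknown. Multiplying the four bounds gives the result. $\square$

We now use Simon's theorem on factorization forests, which was applied to other rational growth exponents in [3].

**Theorem 6.5** ([20]) *Let $\mu$ be a homomorphism from the nonempty words over a finite alphabet to a finite semigroup. Let $W_0$ be the set of letters. Let $W_{j+1}$ consist of the words of $W_j$, the products of two words of $W_j$, and the products of any number of words of $W_j$ whose images are equal to the same idempotent. Then there is an integer $H$ such that $W_H$ contains all the nonempty words.*

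*Proof of the upper bound of Theorem 6.1.* Let $C\ge1$ be the constant of Proposition 6.4. We claim that
$$f(\pi)\le C^{jm}m^{\alpha m}$$
for every word $\pi\in W_j$ of length $m$. This is clear for $j=0$. The passage from $j$ to $j+1$ follows from Proposition 6.4, because
$$\prod_tm_t^{\alpha m_t}(m/m_t)^{\alpha m_t}=m^{\alpha m}.$$
There are $(r!)^m$ words of length $m=n-r+1$ over $S_r$. So $|Z_n|\le(r!\,C^H)^n\,n^{\alpha n}$. $\square$

**Corollary 6.6** *Let $L$ be of finite type. If the sequence $(\kappa_m)$ is bounded, then $\dim K[Z_n]$ grows at most exponentially. Otherwise $\dim K[Z_n]=(n!)^{\alpha+o(1)}$ for a positive rational number $\alpha$. One can decide which case occurs.*

*Proof.* By Proposition 5.3, the sequence $(\kappa_m)$ is bounded if and only if $\alpha=0$. Apply Theorem 6.1. $\square$

## 7. Examples.

For planar binary trees one has $\kappa_m=1$, and for the cubes $\kappa_m=0$. For the algebra of [9], where $L$ consists of the words $0^m$ and $1^m$, one has $\kappa_m=2$. In these cases $\alpha=0$. Excluding the single factor $11$ gives $\alpha=1/2$, as a case of the following result.

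**Proposition 7.1** *For $\theta\in[0,1]$, let $L_\theta$ be the set of words in which, for all $l$, every factor of length $l$ has at most $\lceil\theta l\rceil$ letters $1$. If $\theta$ is rational, then $L_\theta$ is of finite type with exponent $\theta$. For every $\theta$ one has $|Z_n|=(n!)^{\theta+o(1)}$.*

*Proof.* Let $\theta=p/q$. The conditions for $l\le q$ imply the others, so $L_\theta$ is of finite type. A word of $P_m$ has at most $\theta m$ letters $1$, whence $\kappa_m\le\theta m+1$.

If $q$ divides $m$, the word $u(i)=\lfloor\theta i\rfloor-\lfloor\theta(i-1)\rfloor$ is in $P_m$ and has $\theta m$ letters $1$. All the smaller words are in $P_m$ too, so $\kappa_m=\theta m+1$.

The last assertion follows from Theorem 6.1, since $L_\theta$ increases with $\theta$. $\square$

So the exponents of the algebras of finite type are exactly the rational numbers of $[0,1]$, and rationality fails without the finiteness hypothesis. The last example shows that the lower bound in (3) is optimal.

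**Proposition 7.2** *If $L$ is the set of words without the factor $010$, then $\alpha=1$ and*
$$\log|Z_n|\le n\log n-n\log\log n+O(n).$$

*Proof.* The words $1^i0^{m-i}$, for $2\le i\le m$, form a chain of $P_m$. So $\alpha=1$.

Let $\sigma$ be minimal, with $j$ *valleys*, that is, points $c$ such that $\sigma(c-1)>\sigma(c)<\sigma(c+1)$. If $c,c'$ are adjacent and $\sigma(c)<\sigma(c')$, then every arc with value $0$ at $c$ has value $0$ at $c'$. So $h$ rises and falls weakly with $\sigma$. As $\sigma$ has at most $2j+2$ monotone runs, one has
$$\sum_c|h(c+1)-h(c)|\le(2j+2)n.$$

Let $c$ be a valley, and let $c'$ be its neighbour with the smaller value of $\sigma$. An arc with value $0$ at $c'$ cannot have value $1$ at $c$, for its word would then contain $010$. At most one such arc ends at $c$. So $h(c')-h(c)\in\{0,1\}$.

There are at most $16^n$ choices for the sets of ends, the descent set of $\sigma$ and these $j$ differences. For the other $s=n-1-j$ differences, the number of choices is at most
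$$\binom{(2j+2)n+s}s\le(2j+3)^s\,\frac{n^s}{s!}\le(3e)^n(j+1)^{n-j}.$$
Since $h(1)=0$, these data determine $\sigma$, by Lemma 1.4.

Write $j+1=tn/\log n$. If $t\le1$, then $(n-j)\log(j+1)\le n\log(n/\log n)$. If $t\ge1$ and $n$ is large, then $\log(j+1)\ge\frac12\log n$, and so
$$(n-j)\log(j+1)\le n\log(n/\log n)+n(\log t-t/2)+\log n.$$
As $\log t\le t/2$, the result follows. $\square$

## Appendix. Lattice quotients of the weak order on a Weyl group.

**Proposition A.1** *Let $W$ be a finite Weyl group of rank $n$, and let $\Theta$ be a lattice congruence of its weak order. If $W/\Theta$ satisfies an identity which fails in $S_k$, then $|W/\Theta|\le(64000k)^n$.*

*Proof.* There is a standard parabolic subgroup $W_J$, of index at most $4^n$, which is a product of symmetric groups. It suffices to check this for the irreducible types other than $A_n$. For $B_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$, take the subgroups of type $A_{n-1}$, $A_{n-1}$, $A_5$, $A_6$, $A_7$, $A_2\times A_1$ and $A_1$. Their indices are $2^n$, $2^{n-1}$, $72$, $576$, $17280$, $96$ and $6$.

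Write $W_J=\prod_iS_{n_i}$, with $\sum_i(n_i-1)\le n$. Each coset $W_J\cdot w$ is an interval of $W$ isomorphic to $W_J$. Its image is a sublattice of $W/\Theta$, and so it satisfies the identity.

A congruence of a finite product of lattices is a product of congruences. Hence this image is a product of quotients of the $S_{n_i}$, each of which satisfies the identity. By Theorem 3.3 (a), it has at most $(16000k)^n$ elements. Summing over the cosets gives the result. $\square$
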